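\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\LL}{LL}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\tolerance=1000

\title{\bf Necessary and sufficient conditions in the limit theorems for the discrepancy of random walks mod 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be a random walk with i.i.d.\ real steps. Berkes and Borda proved the central limit theorem and the law of the iterated logarithm for sums $\sum f(S_k)$ with periodic $f$ of bounded variation, and for the empirical process of the fractional parts $\{S_k\}$, when the Kolmogorov distance $\psi(k)$ of $\{S_k\}$ from the uniform law is $O(k^{-1-\delta})$. They conjectured that this rate is optimal. For each of these four limit theorems we find a necessary and sufficient condition on the Fourier coefficients of the step distribution. In particular, all four hold if $\sum\psi(k)/\sqrt k<\infty$, and for the functional central limit theorem this condition on $\psi$ is best possible. For random subsequences of $\{n\alpha\}$ we obtain the limit law and the exact order of the discrepancy in the whole subcritical range $\beta\gamma<2$, in place of $\beta\gamma<1$.
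\end{abstract}

\noindent\textbf{MSC2020:} 11K38, 11K60, 60G50, 60F17

\medskip
\noindent\textbf{Keywords:} random walk, discrepancy, Diophantine approximation, functional limit theorems, random Fourier series, generic chaining

\section{Introduction}

Consider the sequence $\{n_k\alpha\}$, where $\alpha$ is irrational and $n_k=\zeta_1+\dots+\zeta_k$ is a sum of i.i.d.\ integer-valued random variables. Its discrepancy $D_N$ is governed by two exponents. One is the strong Diophantine type $\gamma$ of $\alpha$, defined by $0<\liminf q^\gamma\|q\alpha\|<\infty$, where $\|\cdot\|$ is the distance to the nearest integer. The other is the order $\beta$ of $|1-\E e^{ix\zeta_1}|$ at $x=0$. Under regularity assumptions, Berkes and Borda \cite{BB2} showed that $D_N$ is $N^{-1/\max\{2,\beta\gamma\}}$ up to logarithmic factors. In \cite{BB3} they found its limit law and a precise law of the iterated logarithm (LIL) for $\beta\gamma<1$. Wu and Zhu \cite{WZ} proved that for $\beta\gamma<2$ and finite $p$ the expected $p$-Wasserstein distance of the empirical measure from uniformity has order $N^{-1/2}$. Whether the limit theorems of \cite{BB3} extend to $\beta\gamma<2$ is stated as an open problem by Borda \cite[Section 2.5]{BO}.

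The results of \cite{BB3} apply to any random walk $S_k=X_1+\dots+X_k$ with i.i.d.\ real steps for which
\[ \psi(k)=\sup_{0\le t\le1}|\P(\{S_k\}\le t)-t|\ll k^{-1-\delta}\qquad(\delta>0). \]
They improve earlier work of Schatte, and consist of the central limit theorem (CLT) and the LIL for functions of bounded variation, together with the functional versions of both. In \cite{BB3,BB4} this rate is conjectured to be optimal. In \cite{BB4} the non-functional results are also proved for $X_1=\zeta_1\alpha$ with $\zeta_1>0$, $\E\zeta_1<\infty$ and $\gamma<(3+\sqrt5)/4$, and are conjectured for $\gamma<2$. In this paper we determine exactly which random walks satisfy each of the four limit theorems.

Write $e(x)=e^{2\pi ix}$, $\LL x=\log\log\max\{x,e^e\}$, and
\[ \varphi_h=\E e(hX_1),\qquad \theta_h=|1-\varphi_h|,\qquad w_h=\frac{1-|\varphi_h|^2}{|1-\varphi_h|^2}. \]
We assume throughout that $\theta_h>0$ for all integers $h\ne0$. Otherwise the walk stays in a finite subgroup of $\R/\Z$ and is not equidistributed. With independent standard normal variables $\xi_h,\eta_h$, put
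\[ G_H(t)=\sum_{h=1}^H\frac{\sqrt{w_h/2}}{\pi h}(\xi_h\cos2\pi ht+\eta_h\sin2\pi ht),\qquad g(H)=\E\sup_t|G_H(t)|. \]
Our conditions are
\begin{align*}
&(\mathrm V)\quad \sum_{h\ge1}w_h/h^2<\infty,\\
&(\mathrm D)\quad h^2\theta_h\to\infty, &&(\mathrm D^*)\quad h^2\theta_h\LL h\to\infty,\\
&(\mathrm G)\quad g(H)=O(1), &&(\mathrm G^*)\quad g(H)=o(\sqrt{\LL H}).
\end{align*}
Clearly (D) implies (D$^*$), and (G) implies (V) and (G$^*$). By Billard's theorem and the integrability of Gaussian norms (see \cite[Chapter 5]{KA}, \cite{MP}), (G) holds if and only if the formal series $G=G_\infty$ is almost surely (a.s.) the Fourier series of a bounded function. In that case it converges uniformly a.s., and $\E\|G-G_H\|_\infty\to0$.

Let $\mathcal F$ be the space of real $1$-periodic functions with mean zero and finite total variation $V(f)$ over a period. Put
\[ C(f_1,f_2)=\sum_{h\ne0}w_h\hat f_1(h)\overline{\hat f_2(h)}. \]
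Under the hypothesis of \cite{BB3} this is the covariance used there; see the proof of \cite[Lemma 4]{BB3}.

\begin{thm}\label{t1}
\begin{enumerate}
\item[(i)] Conditions {\rm(V)} and {\rm(D)} are necessary and sufficient in order that every $f\in\mathcal F$ satisfy $C(f,f)<\infty$ and
\[ N^{-1/2}\sum_{k=1}^Nf(S_k)\overset d\longrightarrow\mathcal N(0,C(f,f)). \]
\item[(ii)] Conditions {\rm(V)} and {\rm(D$^*$)} are necessary and sufficient in order that every $f\in\mathcal F$ satisfy $C(f,f)<\infty$ and
\[ \limsup_{N\to\infty}\frac{\sum_{k=1}^Nf(S_k)}{\sqrt{2N\LL N}}=\sqrt{C(f,f)}\quad\text{a.s.} \]
\end{enumerate}
\end{thm}

We turn to the empirical distribution function $F_N(t)=N^{-1}\#\{1\le k\le N:\{S_k\}<t\}$. We regard it as an element of the Skorohod space $D[0,1]$, whose members are taken to be left-continuous. Let $f_t(x)=I_{[0,t)}(\{x\})-t$ and, under (V), let $\Gamma(t,u)=C(f_t,f_u)$.

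\begin{thm}\label{t2}
The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $\sqrt N(F_N(t)-t)$ is tight in $D[0,1]$.
\item[(b)] It converges in distribution in $D[0,1]$ to a continuous centered Gaussian process $K$ with covariance $\Gamma$.
\item[(c)] Conditions {\rm(G)} and {\rm(D)} hold.
\end{enumerate}
\end{thm}

\noindent The limit is $K(t)=G(0)-G(t)$. As $D_N=\sup_{t,u}|F_N(t)-t-F_N(u)+u|$, it follows under (c) that $\sqrt ND_N\overset d\to\max G-\min G$. The limit laws of the $L^p$-discrepancies follow in the same way.

\begin{thm}\label{t3}
Put $\alpha_N(t)=N(F_N(t)-t)/\sqrt{2N\LL N}$. The following are equivalent.
\begin{enumerate}
\item[(a)] Almost surely, $(\alpha_N)$ is relatively compact in $D[0,1]$.
\item[(b)] In addition to (a), {\rm(V)} holds and the set of limit points of $(\alpha_N)$ is a.s.\ the unit ball $B(\Gamma)$ of the reproducing kernel Hilbert space of $\Gamma$.
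\item[(c)] Conditions {\rm(V)}, {\rm(G$^*$)} and {\rm(D$^*$)} hold.
\end{enumerate}
\end{thm}

\noindent Thus under (c) we have $\limsup ND_N/\sqrt{2N\LL N}=\sup_{y\in B(\Gamma)}(\max y-\min y)$ a.s. We refer to the statements (b) of Theorems \ref{t2} and \ref{t3} as the functional CLT and the functional LIL. For symmetric steps the criteria become elementary. For example, by Lemma \ref{explicit} below, the functional CLT then holds if and only if $\sum_{j\ge0}2^j/m_j<\infty$, where $m_j$ is the least $h\ge1$ with $\theta_h\le4^{-j}$.

The next result disproves the conjectured optimality of the exponent $1$ in the condition on $\psi$. The true threshold is $1/2$.

\begin{thm}\label{t4}
\begin{enumerate}
\item[(i)] If $\sum\psi(k)^2<\infty$, then the CLT and the LIL of Theorem \ref{t1} hold.
\item[(ii)] If $\sum\psi(k)/\sqrt k<\infty$, then the functional CLT holds, and so do the other three limit theorems.
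\item[(iii)] If $\sum\psi(k)^2<\infty$ and $\sum_{k\le N}\psi(k)/\sqrt k=o(\sqrt{\LL N})$, then the functional LIL holds.
\end{enumerate}
For every positive nonincreasing sequence $\psi_0(k)\to0$ with $\psi_0(2k)\gg\psi_0(k)$ there is a random walk with $\psi\asymp\psi_0$ for which the hypothesis of each of (i)--(iii) is also necessary.
\end{thm}

Finally we return to $X_1=\zeta_1\alpha$. Let $\chi(x)=\E e^{ix\zeta_1}$, and let $q_n$ be the denominators of the convergents of $\alpha$. We normalize so that the support of $\zeta_1$ has greatest common divisor $1$; this does not change $\beta$ or $\gamma$.

\begin{thm}\label{t5}
\begin{enumerate}
\item[(i)] If $|1-\chi(x)|\gg|x|^\beta$ near $0$, $\|q\alpha\|\gg q^{-\gamma}$ and $\beta\gamma<2$, then all four limit theorems hold. If $|1-\chi(x)|\ll|x|^\beta$ near $0$, $\liminf q^\gamma\|q\alpha\|<\infty$ and $\beta\gamma\ge2$, then the functional CLT fails.
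\item[(ii)] Let $\E\zeta_1\ne0$ and $\E\zeta_1^2<\infty$. The functional CLT holds if and only if $q_{n+1}=o(q_n^2)$, and the functional LIL holds if and only if $q_{n+1}=o(q_n^2\LL q_n)$.
\item[(iii)] If $\E\zeta_1=0$, $0<\E\zeta_1^2<\infty$ and $\alpha$ is badly approximable, then $\limsup\sqrt ND_N/\log N$ is a.s.\ a positive finite constant.
\end{enumerate}
\end{thm}

\noindent Part (i) solves the problem in \cite{BO}. It applies with $\beta=1$ whenever $\zeta_1$ has a finite nonzero mean, so it also proves the CLT and the LIL conjectured in \cite{BB4} for $\gamma<2$. (We do not treat the Wiener approximation conjectured there.) Part (iii) closes the gap between the bounds $\sqrt{\LL N/N}$ and $\sqrt{\LL N/N}\log N$ of \cite{BB2} in this critical case.

In place of the independent blocks of \cite{BB3} we use the martingale decomposition of Gordin and Lif\v sic \cite{GL}. It is a standard tool for walks on compact groups, where it gives the CLT for one function and almost every starting point; see \cite{CP}. The main difficulty is to obtain bounds in the supremum norm with no logarithmic loss. We use the large sieve to bound the random quadratic variation by the canonical metric of $G$, multiplied by the largest number of points in a short arc. That number is then controlled by the same inequality, much as in the square root trick of Gin\'e and Zinn \cite{GZ}. Conditions (G) and (G$^*$) are analogues of those for independent summands in the work of Marcus and Pisier \cite{MP} and of Ledoux and Talagrand \cite[Chapter 8]{LT}.

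Implied constants are absolute unless we say otherwise, and $\|\cdot\|_p$ is the norm of $L^p([0,1])$, with $\|\cdot\|_\infty$ the supremum norm.

\section{Spacing of the small divisors}

Since $1-|\varphi_h|^2\le2\theta_h$, we have $w_h\le2/\theta_h$. Also $\theta_{-h}=\theta_h$, $\theta_0=0$, and
\begin{equation}\label{sub}
\sqrt{\theta_{h+l}}\le\sqrt{\theta_h}+\sqrt{\theta_l}.
\end{equation}
This familiar property of negative definite functions follows from the identity $1-ab=(1-a)+(1-b)-(1-a)(1-b)$, the Cauchy--Schwarz inequality and $\E|1-e(hX_1)|^2\le2\theta_h$. We shall also use that if $R$ is a trigonometric polynomial and $R^m$ has at most $M$ nonzero coefficients, then
\begin{equation}\label{nik}
\|R\|_\infty^{2m}=\|R^m\|_\infty^2\le M\|R\|_{2m}^{2m}.
\end{equation}

Call a pair $(T,H)$, with $T>0$ real and $H\ge1$ an integer, \emph{admissible} if
\[ T\theta_h\ge(H/h)^{3/2}\qquad(1\le h\le H). \]
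Taking $h=1$ gives $T/H\ge1/2$. For an admissible pair, the sets
\[ \Lambda_j=\{0<|h|\le H:8^j\le T\theta_h<8^{j+1}\},\qquad j\ge0, \]
partition $\{0<|h|\le H\}$. From now on $\ell$ denotes either the constant function $1$ or the function $\LL$.

\begin{lem}\label{adm}
If $\liminf h^2\theta_h\ell(h)>A^2$ with $A>0$, then $(N,H)$ is admissible for $H=\lfloor A\sqrt{N/\ell(N)}\rfloor$ and all large $N$.
\end{lem}

\begin{proof}
For a suitable $h_0$ and $h_0<h\le H\le N$ we have $N\theta_h\ge A^2N/(h^2\ell(N))\ge(H/h)^2$. For $h\le h_0$ use $H^{3/2}=o(N)$.
\end{proof}

\begin{lem}\label{space}
Let $(T,H)$ be admissible and $\lambda\ge1$. Distinct elements of $E_\lambda=\{h\in\Z:T\theta_h\le\lambda\}$ differ by at least $H(4\lambda)^{-2/3}$. Moreover,
\[ \sum_{h\in\Lambda_j}\frac1{\theta_h}\ll2^{-j}T,\qquad\sum_{h\in\Lambda_j}\frac1{|h|\theta_h}\ll(j+1)2^{-j}\frac TH. \]
\end{lem}

\begin{proof}
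By \eqref{sub}, a nonzero difference $l$ satisfies $T\theta_l\le4\lambda$. Hence either $|l|>H$ or $(H/|l|)^{3/2}\le4\lambda$. This proves the first claim. Since $0\in E_\lambda$, the $i$th positive element of $\Lambda_j$ is $\gg iH4^{-j}$. Therefore $|\Lambda_j|\ll4^j$ and $\sum_{\Lambda_j}1/|h|\ll(j+1)4^j/H$. Finally, $1/\theta_h\le8^{-j}T$ on $\Lambda_j$.
\end{proof}

\begin{lem}\label{entropy}
Let $(T,H)$ be admissible, and let $p_h\ge0$ satisfy $\sum_{\Lambda_j}p_h\le(j+1)2^{-j}$ for all $j$. In the pseudometric
\[ \delta(t,u)=\Big(\sum_{0<|h|\le H}p_h|e(ht)-e(hu)|^2\Big)^{1/2}, \]
the circle has diameter $O(1)$ and can be covered by $O(\e^{-24})$ balls of radius $\e$, for every $0<\e\le1$.
\end{lem}

\begin{proof}
The bound on the diameter is clear. The function $|h|_*=\sqrt{T\theta_h}+|h|/H$ is even and subadditive on $\Z$. By Lemma \ref{space}, $\#\{h:|h|_*\le r\}\ll r^3$ for $r\ge1$. Fix $r\ge1$ and put $c_l=\exp(-|l|_*/r)$ and $R(u)=\sum_lc_le(lu)$. Then $\|R\|_\infty\ll r^3$ and $\|R\|_2\ge c_0=1$. So the probability measure $\mu$ with density $|R|^2/\|R\|_2^2$ has density $O(r^6)$. By Parseval's formula,
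\[ \int|e(hu)-1|^2\,d\mu(u)=\frac{\sum_l(c_{l-h}-c_l)^2}{\sum_lc_l^2}\le\min\{4,(e^{|h|_*/r}-1)^2\}\ll(|h|_*/r)^{1/2}. \]
As $|h|_*\ll2^{3j/2}$ on $\Lambda_j$, we get $\int\delta(0,u)^2d\mu(u)\ll r^{-1/2}$. Choose $r$ to be a large constant times $\e^{-4}$. By Markov's inequality, the open ball of radius $\e/2$ about $0$ has $\mu$-measure at least $1/2$, and hence Lebesgue measure $\gg\e^{24}$. Since $\delta$ is translation invariant, a maximal $\e$-separated set has $O(\e^{-24})$ elements.
\end{proof}

\section{Approximation by martingales}

Put $S_0=0$ and $W_n(h)=\sum_{k=1}^ne(hS_k)$. For a real trigonometric polynomial $P(x)=\sum_{h\ne0}a_he(hx)$ define
\begin{gather*}
Y_n^P(t)=\sum_{k=1}^nP(S_k-t),\qquad\sigma_P^2=\sum_h|a_h|^2w_h,\qquad b_P=\sum_h\frac{|a_h|}{\theta_h},\\
G^P(t)=\sum_{h\ge1}\sqrt{2w_h}\,|a_h|(\xi_h\cos2\pi ht+\eta_h\sin2\pi ht),\qquad g_P=\E\|G^P\|_\infty.
\end{gather*}
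Then $\sigma_P\ll g_P$. By the contraction principle, $g_P$ does not increase when the $|a_h|$ are decreased. The canonical pseudometric of $G^P$ is given by
\[ d_P(t,u)^2=\sum_h|a_h|^2w_h|e(ht)-e(hu)|^2. \]
Introduce the i.i.d.\ centered random polynomials $\Delta_k$ and the martingales $M_n^P(t)$ by
\[ \Delta_k(y)=\sum_ha_h\frac{e(hX_k)-\varphi_h}{1-\varphi_h}e(hy),\qquad M_n^P(t)=\sum_{k=1}^n\Delta_k(S_{k-1}-t). \]
From $\sum_{k=1}^n(e(hS_k)-\varphi_he(hS_{k-1}))=(1-\varphi_h)W_n(h)+\varphi_h(e(hS_n)-1)$ and Parseval's formula we obtain
\begin{equation}\label{mart}
\|Y_n^P-M_n^P\|_\infty\le2b_P,\qquad\|\Delta_k\|_\infty\le2b_P,\qquad\E\|\Delta_k\|_2^2=\sigma_P^2.
\end{equation}
We write $\langle M\rangle_n$ for the predictable quadratic variation of a martingale $M$.

Let $s(x)=1/2-\{x\}$, so that $\hat s(h)=1/(2\pi ih)$, and put $Z_n(t)=\sum_{k=1}^ns(S_k-t)$. Then
\begin{equation}\label{saw}
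n(F_n(t)-t)=Z_n(0)-Z_n(t),\qquad\|Z_n\|_\infty\le nD_n\le2\|Z_n\|_\infty.
\end{equation}
Let $\Pi_Jf$ be the $J$th partial sum of the Fourier series of $f$. Note that $G^{\Pi_Js}=G_J$. For $J\le\infty$, let $\mathcal K_J$ be the set of functions obtained from $G_J$ on replacing the $\xi_h,\eta_h$ by real numbers whose squares have sum at most $1$.

\begin{lem}\label{finite}
For fixed $P$ we have $Y_N^P/\sqrt N\overset d\to G^P$ in $C[0,1]$, and $\limsup Y_N^P(0)/\sqrt{2N\LL N}=\sigma_P$ a.s. For fixed $J<\infty$, the sequence $Y_N^{\Pi_Js}/\sqrt{2N\LL N}$ is a.s.\ bounded, with limit set $\mathcal K_J$.
\end{lem}

\begin{proof}
By \eqref{mart} and the strong law for martingales with bounded differences, $W_n(h)=o(n)$ a.s.\ for $h\ne0$. Now $\langle M^P(0)\rangle_n=\sum_{k<n}v(S_k)$, where $v(y)=\E\Delta_1(y)^2$ is a trigonometric polynomial with mean $\sigma_P^2$. Hence $\langle M^P(0)\rangle_n/n\to\sigma_P^2$ a.s. A martingale with bounded differences and this property obeys the CLT and the LIL with variance $\sigma_P^2$ \cite{BR,ST}. (If $\sigma_P=0$, it vanishes.) Applying the CLT to linear combinations of translates of $P$ gives the first claim.

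For the last claim we use the argument of Finkelstein \cite{FI}. If $w_h=0$, then $W_N(h)$ is bounded. The $h$ with $w_h=0$ form, together with $0$, a subgroup of $\Z$. So either all $w_h$ vanish, and there is nothing to prove, or infinitely many are positive. Take finitely many $h\ge1$ with $w_h>0$, and form the vector $U_N$ of the real and imaginary parts of $W_N(h)/\sqrt{w_hN\LL N}$. The scalar LIL shows that a.s.\ $\limsup\langle y,U_N\rangle=|y|$ for all $y$ in a countable dense set. Hence $\limsup|U_N|=1$, and every unit vector is a limit point. Adding one more frequency and projecting, we see that the limit set is the whole unit ball.
\end{proof}

Let $\mathcal P_H$ be the set of $P$ as above with degree at most $H$ and $|a_h|\le1/|h|$. Put
\[ \kappa_H(x)=\frac1{H+1}\sum_{|h|\le H}\Big(1-\frac{|h|}{H+1}\Big)e(hx),\qquad Q_n=Q_n(H)=\sup_t\sum_{k=0}^n\kappa_H(S_k-t). \]
Thus $0\le\kappa_H\le1=\kappa_H(0)$. For $f\in\mathcal F$ let
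\[ f^{(H)}(x)=\sum_{0<|h|\le H}\omega\Big(\frac h{H+1}\Big)\hat f(h)e(hx),\qquad\omega(y)=\pi y(1-|y|)\cot\pi y+|y|. \]
Here $0\le\omega\le1$, and $\omega(y)\to1$ as $y\to0$. Vaaler \cite{VA} proved that $|s-s^{(H)}|\le\kappa_H/2$.

If $V(f)\le1$, then $f^{(H)}\in\mathcal P_H$. Moreover $f(x+)=(s*\nu)(x)$ and $f^{(H)}=s^{(H)}*\nu$, where the measure $\nu=df$ has norm at most $1$, and $\sum_{0\le x<1}|f(x)-f(x+)|\le1$. Therefore
\begin{equation}\label{trunc}
\|Z_n-Y_n^{s^{(H)}}\|_\infty\le Q_n,\qquad\Big|\sum_{k=1}^nf(S_k)-Y_n^{f^{(H)}}(0)\Big|\le2Q_n.
\end{equation}

\begin{lem}\label{sieve}
For $P\in\mathcal P_H$, $n\ge1$ and all $t,u$,
\[ \langle M^P(t)\rangle_n\ll HQ_{n-1}\sigma_P^2,\qquad\langle M^P(t)-M^P(u)\rangle_n\ll HQ_{n-1}d_P(t,u)^2. \]
\end{lem}

\begin{proof}
We use Gallagher's proof of the large sieve \cite{GA}. Split the circle into $H+1$ equal arcs $I$. Since $\kappa_H(x)\ge4/\pi^2$ for $|x|\le1/(2H+2)$, each arc contains $O(Q_{n-1})$ of the points $S_0,\dots,S_{n-1}$. For a trigonometric polynomial $R$ of degree at most $H$ we have $\sup_I|R|^2\le(H+1)\int_I|R|^2+2\int_I|RR'|$ and $\|R'\|_2\le2\pi H\|R\|_2$. Hence
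\[ \sum_{k<n}|R(S_k)|^2\ll HQ_{n-1}\|R\|_2^2. \]
Apply this to $R(y)=\tilde\Delta(y-t)$ and to $R(y)=\tilde\Delta(y-t)-\tilde\Delta(y-u)$, where $\tilde\Delta$ is a copy of $\Delta_1$ independent of the walk, and average over $\tilde\Delta$.
\end{proof}

\section{Chaining and exponential bounds}

We need three known results. First, by Freedman's inequality \cite{FR}, a martingale starting at $0$ with increments bounded by $b$ and with $\langle M\rangle_N\le v$ satisfies
\[ \P\Big(\max_{n\le N}|M_n|>\sqrt{2zv}+zb\Big)\le2e^{-z}\qquad(z\ge0). \]
Second, Talagrand's functionals $\gamma_i(d)$, $i=1,2$, of a pseudometric $d$ are $O(\int_0^\infty(\log\mathcal N(d,\e))^{1/i}d\e)$, where $\mathcal N(d,\e)$ is the covering number. If $d$ is the canonical pseudometric of a centered Gaussian process, then $\gamma_2(d)$ is comparable to its expected supremum, by the Fernique--Talagrand theorem. Third, suppose that a continuous process $\Xi$ satisfies
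\[ \P\big(|\Xi(t)-\Xi(u)|>\sqrt z\,d_2(t,u)+zd_1(t,u)\big)\le2e^{-z}\qquad(z\ge0). \]
Then for $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{dirk}
\sup_{t,u}|\Xi(t)-\Xi(u)|\ll\gamma_2(d_2)+\gamma_1(d_1)+\sqrt x\operatorname{diam}d_2+x\operatorname{diam}d_1.
\end{equation}
For the second and third results see Dirksen \cite[Sections 2, 3 and Theorem 3.5]{DI}.

\begin{lem}\label{main}
Let $(T,H)$ be admissible, $P\in\mathcal P_H$, $N\ge1$, $x\ge1$, and put $N'=N+xT$. With probability at least $1-4e^{-x}$,
\begin{align*}
Q_N&\ll N'/H,\\
\max_{n\le N}\|Y_n^P\|_\infty&\ll\sqrt{N'}(g_P+\sigma_P\sqrt x)+xT/H,\\
\max_{n\le N}|Y_n^P(0)|&\ll\sigma_P\sqrt{xN'}+xT/H.
\end{align*}
Moreover, $P_0=\kappa_H-1/(H+1)\in\mathcal P_H$ satisfies $g_{P_0}\ll\sqrt T/H$.
\end{lem}

\begin{proof}
By Lemma \ref{space}, $b_P\ll T/H$. The increments of $M^P(t)-M^P(u)$ are bounded by
\[ 2\sum_h\frac{|a_h|}{\theta_h}|e(ht)-e(hu)|\ll\frac TH\,\delta(t,u), \]
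by the Cauchy--Schwarz inequality. Here $\delta$ is the pseudometric of Lemma \ref{entropy} with $p_h=cH|a_h|/(T\theta_h)$, and $c>0$ is a small absolute constant. That lemma gives $\gamma_1(\delta)\ll1$.

Fix $q>0$, and let $\tau$ be the minimum of $N$ and the first $n\ge0$ with $Q_n>q$. Let $\tau'\le\tau$ be any stopping time. By Lemma \ref{sieve} and Freedman's inequality, $\Xi=M^P_{\tau'}$ satisfies the hypothesis of \eqref{dirk} with $d_2=C\sqrt{Hq}\,d_P$ and $d_1=C(T/H)\delta$. Since $\int_0^1\Xi=0$, we obtain $\P(\|M_{\tau'}^P\|_\infty>y)\le e^{-x}$ for
\[ y=C'\big(\sqrt{Hq}(g_P+\sigma_P\sqrt x)+xT/H\big). \]
Take for $\tau'$ the minimum of $\tau$ and the first $n$ with $\|M_n^P\|_\infty>y$. In view of \eqref{mart}, with probability at least $1-e^{-x}$,
\begin{equation}\label{stopped}
\max_{n\le\tau}\|Y_n^P\|_\infty\ll\sqrt{Hq}(g_P+\sigma_P\sqrt x)+xT/H.
\end{equation}
Freedman's inequality alone gives the same bound for $\max_{n\le\tau}|Y_n^P(0)|$, without the term $g_P$, with probability at least $1-2e^{-x}$.

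It remains to show that $\P(Q_N>q)\le e^{-x}$ for $q=C_1N'/H$ and a large absolute constant $C_1$, because $\tau=N$ on the event $Q_N\le q$. The coefficients of $P_0$ are at most $1/H$, and $w_h\le2/\theta_h$. So $d_{P_0}\ll(\sqrt T/H)\delta_0$, where $\delta_0$ is the pseudometric of Lemma \ref{entropy} with $p_h=c/(T\theta_h)$. Hence $\sigma_{P_0}\ll g_{P_0}\ll\sqrt T/H$. If \eqref{stopped} holds for $P_0$ and $Q_N>q$, then
\[ q<Q_\tau\le1+\frac N{H+1}+\|Y_\tau^{P_0}\|_\infty\ll\frac{N'}H+\sqrt{\frac{qN'}H}. \]
This is impossible when $C_1$ is large.
\end{proof}

\section{Almost sure bounds}

For the LIL we have to take $x$ of order $\LL N$. The term $xT/H$ in Lemma \ref{main} is then too large, and the highest frequencies need a separate argument.

\begin{lem}\label{as}
Assume {\rm(V)} and {\rm(D$^*$)}, and fix $\e>0$. For $N=2^i$ put $L=\LL N$ and $H=\lfloor\e^{-1}\sqrt{N/L}\rfloor$, and let $P=P_N\in\mathcal P_H$ be nonrandom. Almost surely, for all large $i$,
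\begin{align*}
\max_{n\le N}\|Y_n^P\|_\infty&\ll\sqrt Ng_P+(\sigma_P+\e)\sqrt{NL},\\
\max_{n\le N}|Y_n^P(0)|&\ll(\sigma_P+\e)\sqrt{NL},\\
Q_N(H)&\ll\e\sqrt{NL}.
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{adm}, $(N,H)$ is admissible for large $N$. Put $H_1=\lfloor H/L^2\rfloor$ and $T_1=N(H_1/H)^{3/2}\le N/L^3$. Then $(T_1,H_1)$ is admissible too. Write $P=P'+P''$ with $P'=\Pi_{H_1}P$. Apply Lemma \ref{main} to $(T_1,H_1)$ and $P'$ with $x=2L$. We have $N'\ll N$ and $xT_1/H_1\le2N/H\ll\e\sqrt{NL}$, and $e^{-x}\ll i^{-2}$. By the Borel--Cantelli lemma the first two bounds hold for $P'$.

Since $b_{P''}\ll N/H$, they will follow for $P$ once we prove
\begin{equation}\label{high}
\max_{n\le N}\|M_n^{P''}\|_\infty=o(\sqrt{NL})\quad\text{a.s.}
\end{equation}
In the proof of \eqref{high}, constants may depend on $\e$ and on the walk. Let $P_j''$ be the part of $P''$ with frequencies in the set $\Lambda_j$ belonging to $(N,H)$. Write $M^j,\sigma_j,b_j$ for the associated quantities, and put $A_N=\sum_{H_1<h\le H}w_h/h^2$. By (V) and Lemma \ref{space},
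\[ \sigma_j^2\ll A_N\ll1,\qquad\sigma_j^2\ll\frac{2^{-j}N}{H_1^2}\ll2^{-j}L^5,\qquad b_j\ll(j+1)2^{-j}\sqrt{NL}. \]
In particular $\sigma_j^{32}\ll8^{-j}L^{15}A_N$. By \eqref{sub}, the frequencies of $(M_n^j)^{16}$ lie in $E_\lambda\cap[-16H,16H]$ with $\lambda=16^28^{j+1}$. By Lemma \ref{space} this set has $O(4^j)$ elements. So \eqref{nik} gives $\|M_n^j\|_\infty^{32}\ll4^j\|M_n^j\|_{32}^{32}$.

Burkholder's inequality \cite[Theorem 21.1]{BU} implies that for $p\ge2$,
\[ \E\max_{n\le N}|M_n|^p\ll_p\E\langle M\rangle_N^{p/2}+\sum_{k\le N}\E|M_k-M_{k-1}|^p. \]
Lemma \ref{main} with $T=N$ gives $\E(HQ_N)^{16}\ll N^{16}$. We apply Burkholder's inequality to $M^j(t)$, use Lemma \ref{sieve} and \eqref{mart}, and integrate over $t$. This yields
\[ \E\max_{n\le N}\|M_n^j\|_\infty^{32}\ll4^j\big(N^{16}\sigma_j^{32}+Nb_j^{30}\sigma_j^2\big)\ll2^{-j}(NL)^{16}\frac{A_N}L. \]
Summing over $j$ by Minkowski's inequality, we get
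\[ \E\max_{n\le N}\big\|M_n^{P''}/\sqrt{NL}\big\|_\infty^{32}\ll A_N/L. \]
If $H_1<h\le H$, then $h^2\ll N\ll h^2L^5$. For a given $h$ this happens for $O(1+\log\LL h)$ values of $i$, and for each of them $L\asymp\LL h$. Hence $\sum_iA_N/L\ll\sum_hw_h/h^2<\infty$, and \eqref{high} follows.

For the last bound, apply the first one to $P_0=\kappa_H-1/(H+1)$. By Lemma \ref{main}, $g_{P_0}\ll\sqrt N/H\ll\e\sqrt L$. Also $\sigma_{P_0}^2\le2H^{-2}\sum_{h\le H}w_h\to0$ by (V) and Kronecker's lemma.
\end{proof}

\section{Lower bounds}

\begin{lem}\label{frozen}
If $\liminf h^2\theta_h\ell(h)<B<\infty$, then there are integers $h_i,N_i\to\infty$ such that, with an absolute constant $c>0$,
\[ \P\Big(|W_{N_i}(h_i)|\ge cB^{-1/2}h_i\sqrt{N_i\ell(N_i)}\Big)\ge\frac12. \]
\end{lem}

\begin{proof}
Since $|1-\varphi_h^k|\le k\theta_h$, the nonnegative variable $N-\operatorname{Re}W_N(h)$ has mean at most $N^2\theta_h$. For $N=\lfloor1/(4\theta_h)\rfloor$ this gives $\P(|W_N(h)|\ge N/2)\ge1/2$. If $h$ is large and $h^2\theta_h\ell(h)<B$, then $N\gg h^2\ell(h)/B$, and hence $N/\ell(N)\gg h^2/B$.
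\end{proof}

\begin{lem}\label{lind}
Assume $\inf_{h\ge1}h^3\theta_h>0$. There are absolute constants $c>0$ and $A\in\mathbb N$ such that, if $H$ is large, $g(H)\ge1$ and $N\ge H^A$, then
\[ \P\big(\|Z_N\|_\infty\ge c\sqrt Ng(H)\big)\ge c. \]
\end{lem}

\begin{proof}
We use Lindeberg's method. Let $P$ be the Fej\'er mean of $s$ of degree $2H$. Then $\|Y_N^P\|_\infty\le\|Z_N\|_\infty$, and $g_P\ge g(H)/2$ by the contraction principle. Identify the real trigonometric polynomials of mean zero and degree at most $2H$, equipped with the $L^2$ norm, with $\R^{4H}$. Write $O^*(y)$ for a quantity bounded by $H^Cy$ for large $H$, with an absolute $C$.

The vector martingale $M_k^P$ has increments $O^*(1)$. The conditional covariance matrix of its $k$th increment is $\Omega(S_{k-1})$, where the entries of $\Omega$ are trigonometric polynomials of degree at most $4H$ and size $O^*(1)$. The mean $\bar\Omega=\int_0^1\Omega(y)\,dy$ is the covariance matrix of $G^P$. Dividing the $h$th Fourier coefficient of $\Omega-\bar\Omega$ by $1-\varphi_h$, we obtain a function $\Theta=O^*(1)$ with
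\[ \Theta(y)-\E\Theta(y+X_1)=\Omega(y)-\bar\Omega. \]

Let $\Psi(x)=\min\{1,\|x\|_\infty/g_P\}$ on $\R^{4H}$, and let $\Phi$ be its convolution with the centered normal density of covariance $H^{-4}I$. As $\|x\|_\infty\le2\sqrt H\|x\|_2$, we have $\Phi-\Psi=O(1/H)$. The derivatives of $\Phi$ up to order three are $O^*(1)$. Put $x_k=M_k^P/\sqrt N$ and $\Phi_k(x)=\E\Phi(x+\sqrt{1-k/N}\,G^P)$, so that $\Phi_{k-1}(x)=\E\Phi_k(x+G^P/\sqrt N)$. Taylor's formula at $x_{k-1}$ gives
\begin{multline*}
\E\Phi_k(x_k)-\E\Phi_{k-1}(x_{k-1})\\=\frac1{2N}\E\big\langle\nabla^2\Phi_k(x_{k-1}),\Theta(S_{k-1})-\Theta(S_k)\big\rangle+O^*(N^{-3/2}).
\end{multline*}
Since $\nabla^2\Phi_{k+1}(x_k)-\nabla^2\Phi_k(x_{k-1})=O^*(N^{-1/2})$, summation by parts yields $\E\Phi(x_N)-\E\Phi(G^P)=O^*(N^{-1/2})$. By \eqref{mart}, for large $A$ we thus have
\[ \E\Psi(Y_N^P/\sqrt N)=\E\Psi(G^P)+O(1/H). \]
Finally, $\E\Psi(G^P)\gg1$ by the equivalence of Gaussian moments and the Paley--Zygmund inequality. As $0\le\Psi\le1$, the lemma follows.
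\end{proof}

\section{Proof of Theorem \ref{t2}}

For $H\ge J$ put $P=s^{(H)}-\Pi_Js^{(H)}\in\mathcal P_H$. For fixed $J$, the coefficients of $\Pi_Js^{(H)}$ tend to those of $\Pi_Js$ as $H\to\infty$. So by \eqref{trunc}, uniformly in $n$,
\begin{equation}\label{dec}
\|Z_n-Y_n^{\Pi_Js}\|_\infty\le Q_n+\|Y_n^P\|_\infty+o(1)\max_{1\le h\le J}|W_n(h)|.
\end{equation}

Assume (c). Fix $\e>0$ and let $H=\lfloor\sqrt N/\e\rfloor$. By Lemma \ref{adm}, $(N,H)$ is admissible for large $N$. We have $\sigma_P\ll g_P\le\E\|G-G_J\|_\infty$. By Lemma \ref{main}, with probability at least $1-4e^{-x}$,
\[ Q_N+\|Y_N^P\|_\infty\ll x\sqrt N\,(\e+\E\|G-G_J\|_\infty). \]
The last term in \eqref{dec} is $o(\sqrt N)$ in probability, by Lemma \ref{finite}. Since $\e$ and $x$ are arbitrary, for every $\eta>0$
\[ \lim_{J\to\infty}\limsup_{N\to\infty}\P\big(\|Z_N-Y_N^{\Pi_Js}\|_\infty>\eta\sqrt N\big)=0. \]
Now $Y_N^{\Pi_Js}/\sqrt N\overset d\to G_J$, and $G_J\to G$ uniformly a.s. By \eqref{saw} and \cite[Theorem 3.2]{BI}, (b) holds with $K(t)=G(0)-G(t)$. The covariance of $K$ is $\Gamma$, because $f_t=s-s(\cdot-t)$. Clearly (b) implies (a).

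Assume (a). The inclusion of $D[0,1]$ in $L^2([0,1])$ is continuous, and Fourier coefficients tend to zero uniformly on compact subsets of $L^2$. The $h$th Fourier coefficient of $\sqrt N(F_N(t)-t)$ has modulus $|W_N(h)|/(2\pi|h|\sqrt N)$ for $h\ne0$. Hence Lemma \ref{frozen} with $\ell=1$ forces (D). Next, a subsequence converges in distribution to a random element $\Xi$ of $D[0,1]$. By Lemma \ref{finite}, the Fourier coefficients of $-\Xi$ with $h\ne0$ have the same joint law as those of the formal series $G$. Thus $G$ is a.s.\ the Fourier series of a bounded function, which gives (G). \qed

\section{Proof of Theorem \ref{t3}}

Put $r_J=(\sum_{h>J}w_h/h^2)^{1/2}$. Assume (c), and use \eqref{dec} for $N/2<n\le N=2^i$, with $H$ as in Lemma \ref{as}. Here $\sigma_P\le r_J$ and $g_P\le g(H)=o(\sqrt{\LL N})$. Apply Lemmas \ref{as} and \ref{finite}, and let $\e\to0$ along a sequence. We obtain
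\[ \limsup_{n\to\infty}\frac{\|Z_n-Y_n^{\Pi_Js}\|_\infty}{\sqrt{2n\LL n}}\ll r_J\quad\text{a.s.} \]
We have $\mathcal K_J\subset\mathcal K_\infty$. By the Cauchy--Schwarz inequality, every element of $\mathcal K_\infty$ is within $O(r_J)$ of $\mathcal K_J$ in the uniform norm, and $\mathcal K_\infty$ is compact in $C[0,1]$. As $r_J\to0$, Lemma \ref{finite} shows that $Z_n/\sqrt{2n\LL n}$ is a.s.\ relatively compact in the uniform norm, with limit set $\mathcal K_\infty$.

Write the formal series $G(0)-G(t)$ as $\sum_i\xi_i'y_i(t)$ with independent standard normal $\xi_i'$. Then $\Gamma(t,u)=\sum_iy_i(t)y_i(u)$, so $B(\Gamma)=\{\sum c_iy_i:\sum c_i^2\le1\}$. This is the image of $\mathcal K_\infty$ under $y\mapsto y(0)-y(\cdot)$. Now \eqref{saw} gives (b), in the uniform topology and hence in that of Skorohod. Clearly (b) implies (a).

Assume (a). Let $P$ be a Fej\'er mean of $s$, so that $V(P)\le2$. By Koksma's inequality and Lemma \ref{finite}, $\sigma_P\le2\sup_N\|\alpha_N\|_\infty<\infty$ a.s., simultaneously for all such $P$. This proves (V).

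If (D$^*$) failed, then with probability at least $1/2$ infinitely many of the events in Lemma \ref{frozen}, with $\ell=\LL$, would occur. The $h_i$th Fourier coefficient of $\alpha_{N_i}$ would then not tend to zero. This contradicts relative compactness in $L^2$, so (D$^*$) holds.

By Lemma \ref{finite}, each Fourier coefficient of $\alpha_N$ with $h\ne0$ tends to zero in probability. Every subsequence therefore has a further subsequence along which all these coefficients tend to zero a.s. Along it, each limit point of $\alpha_N$ is constant almost everywhere, left-continuous, and zero at both endpoints; so it is the zero function. By relative compactness, $\|\alpha_N\|_\infty\to0$ in probability. Lemma \ref{lind} applies because of (D$^*$). Taking $N=H^A$ in it gives $g(H)=o(\sqrt{\LL H^A})$, which is (G$^*$). \qed

\section{Proof of Theorem \ref{t1}}

\emph{Sufficiency.} We may assume $V(f)\le1$. By (V), $C(f,f)$ is finite and equals $\lim_J\sigma_{\Pi_Jf}^2$. Put $P=f^{(H)}-\Pi_Jf^{(H)}$, so that $\sigma_P\le r_J$. As in \eqref{dec},
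\[ \Big|\sum_{k=1}^nf(S_k)-Y_n^{\Pi_Jf}(0)\Big|\le2Q_n+|Y_n^P(0)|+o(1)\max_{1\le h\le J}|W_n(h)|. \]
Under (D), take $n=N$ and $H=\lfloor\sqrt N/\e\rfloor$. By Lemma \ref{main}, the first two terms on the right are $O(x(\e+r_J)\sqrt N)$ with probability at least $1-4e^{-x}$. Under (D$^*$), Lemma \ref{as} shows that they are a.s.\ $O((\e+r_J)\sqrt{n\LL n})$ for large $n$. Applying Lemma \ref{finite}, and letting $\e\to0$ and $J\to\infty$, we obtain the CLT and the LIL respectively.

\emph{Necessity.} Take $\ell=1$ in (i) and $\ell=\LL$ in (ii), and put
\[ U_N(f)=(N\ell(N))^{-1/2}\sum_{k=1}^Nf(S_k). \]
Condition (V) says that $C(s,s)<\infty$, so it holds. The maps $U_N$ are continuous and linear from the Banach space $(\mathcal F,V)$ to the space of random variables with convergence in probability. By hypothesis they are pointwise bounded. By the Banach--Steinhaus theorem, the family of all $U_N(f)$ with $V(f)\le1$ is bounded in probability. Testing on $\cos(2\pi hx)/(4h)$ and $\sin(2\pi hx)/(4h)$, and using Lemma \ref{frozen} with small $B$, we get $\liminf h^2\theta_h\ell(h)>0$.

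By Lemma \ref{adm}, $(N,H)$ is then admissible for some $H\asymp\sqrt{N/\ell(N)}$, with constants depending on the walk. Fix $J$ and let $f^t=(s-\Pi_Js)(\cdot-t)$. By (V), \eqref{trunc} and Lemma \ref{main}, $\E U_N(f^t)^4$ is bounded uniformly in $t$ and $N$. Hence the assumed CLT, or the assumed LIL for $\pm f^t$, implies by uniform integrability that
\[ \limsup_{N\to\infty}\E U_N(f^t)^2\le2C(f^t,f^t)\le r_J^2. \]
Integrating over $t$ and using Parseval's formula, we get
\[ \limsup_{N\to\infty}\sum_{|h|>J}\frac{\E|W_N(h)|^2}{4\pi^2h^2N\ell(N)}\le r_J^2. \]
Since $r_J\to0$, Lemma \ref{frozen} now forces $h^2\theta_h\ell(h)\to\infty$. \qed

\section{Proof of Theorems \ref{t4} and \ref{t5}}

In this section constants may depend on the walk. For $j\in\Z$ let $m_j=\min\{h\ge1:\theta_h\le4^{-j}\}$, with $\min\emptyset=\infty$, and put $\rho_j=2^j/m_j$.

\begin{lem}\label{explicit}
If $\rho_j\to0$ as $j\to\infty$, then {\rm(D)} holds. We always have
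\[ 1+\sum_{h\le H}\frac{w_h}{h^2}\ll1+\sum_{j\ge0,\ m_j\le H}\rho_j^2,\qquad1+g(H)\ll1+\sum_{j\ge0,\ m_j\le H}\rho_j. \]
Both estimates can be reversed if $w_h\gg1/\theta_h$ whenever $\theta_h$ is small, and in particular if $X_1$ is symmetric mod $1$.
\end{lem}

\begin{proof}
The sets $I_j=\{h\ge1:4^{-j-1}<\theta_h\le4^{-j}\}$, $j\ge-1$, partition the positive integers. On $I_j$ we have $h^2\theta_h\ge\max\{1/(4\rho_j^2),4^{-j-1}h^2\}$, which proves the first claim. By \eqref{sub}, $I_j\cup\{0\}$ is $m_{j-1}$-separated. As $w_h\ll4^j$ on $I_j$, we get $\sum_{I_j}w_h/h^2\ll\rho_{j-1}^2$. Only those $j$ with $m_j\le H$ contribute to the sum over $h\le H$, and this gives the first estimate.

Let $R$ be the part of $G_H$ with $h\in I_j\cap[2^i,2^{i+1})$, and put $m=m_{j-2}$. If $R\ne0$, then $m\le H$ and $m<2^{i+1}$, and the variance of $R(t)$ is $O(4^{j-i}2^i/m)$. By \eqref{sub}, the frequencies of $R^2$ are $m$-separated, so there are $O(2^i/m)$ of them. Hence \eqref{nik} gives
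\[ \E\|R\|_\infty\ll(2^i/m)^{1/4}\,2^{j-i}(2^i/m)^{1/2}\ll\rho_{j-2}(2^i/m)^{-1/4}. \]
Summing over $i$ and $j$ proves the second estimate.

For the converse, group the $j$ with $m_j\le H$ according to the dyadic block containing $m_j$. In each group the sum of the $\rho_j$ is $O(\rho_{j'})$, where $j'$ is its largest index. If $j'$ is large, then $\rho_{j'}\ll\sqrt{w_h}/h$ for $h=m_{j'}$. The analogous statement holds for the squares, which reverses the first estimate. The selected $h$ form a union of two lacunary sets. By Sidon's theorem, the supremum norm of a polynomial with such frequencies is comparable to the sum of the moduli of its coefficients. With the contraction principle, this reverses the second estimate. In the symmetric case $w_h=(2-\theta_h)/\theta_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Koksma's inequality for distributions \cite[Lemma 1]{BB3}, applied to translates of $\cos2\pi hx$, gives $|\varphi_h|^k\le4h\psi(k)$. If $h=m_j$, $j\ge1$ and $k\le4^j/2$, then $|\varphi_h|^k\ge1-k\theta_h\ge1/2$. So $\psi(k)\ge1/(8m_j)$ for these $k$. Summing over $4^{j-1}\le k\le4^j/2$, we obtain
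\[ \rho_j^2\ll\sum_{4^{j-1}\le k<4^j}\psi(k)^2,\qquad\rho_j\ll\sum_{4^{j-1}\le k<4^j}\frac{\psi(k)}{\sqrt k}. \]
Now (i)--(iii) follow from Lemma \ref{explicit} and Theorems \ref{t1}--\ref{t3}. For (iii), note that $\rho_j\ll1$, so $m_j\le H$ implies $4^j\ll H^2$.

For the last assertion, normalize so that $\psi_0(1)=1$, and put $k_v=\max\{k:\psi_0(k)\ge2^{-v}\}$ for $v\ge0$. Let $I\ge0$ be a random integer with $\P(I>v)=1/(2k_v)$. Given $I$, let $X_1$ be uniform on the subgroup of $\R/\Z$ of order $2^I$. This law is symmetric, and $\theta_h=1/(2k_v)$ when $2^v$ exactly divides $h$. Conditionally, $S_k$ is uniform on the subgroup of order $2^{I^*}$, where $I^*$ is the maximum of $k$ independent copies of $I$. Therefore
\[ \psi(k)=\E2^{-I^*}=\sum_{v\ge0}2^{-v-1}\Big(1-\frac1{2k_v}\Big)^k. \]
The terms with $k_v\ge k$ are those with $2^{-v}\le\psi_0(k)$, and their sum is $\asymp\psi_0(k)$. If $2^{-i-1}k\le k_v<2^{-i}k$, then $2^{-v}\le\psi_0(k_v)\ll C^i\psi_0(k)$. So these terms contribute $O(C^i\exp(-2^{i-1})\psi_0(k))$, and summing over $i\ge0$ gives $\psi\asymp\psi_0$.

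For $j\ge1$, $m_j$ is the least power of $2$ with $1/m_j\le\psi_0(4^j/2)$. Hence $\rho_j\asymp2^j\psi_0(4^j)$ and $\log m_j\ll j$. By the reversed estimates of Lemma \ref{explicit}, (V) implies the hypothesis of (i), (G) implies that of (ii), and (V) with (G$^*$) implies that of (iii). Theorems \ref{t1}--\ref{t3} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
By our normalization, $\chi(2\pi x)=1$ only for integer $x$. So bounds for $|1-\chi|$ near $0$ give the corresponding bounds for $\theta_h$ in terms of $\|h\alpha\|$.

(i) In the first case $\theta_h\gg h^{-\beta\gamma}$, so $m_j\gg4^{j/(\beta\gamma)}$ and $\rho_j$ decays geometrically. Lemma \ref{explicit} gives (G) and (D). In the second case $\liminf h^2\theta_h<\infty$, so (D) fails.

(ii) Here $\theta_h\asymp\|h\alpha\|$ and $1-|\varphi_h|^2\ll\|h\alpha\|^2$, so $w_h\ll1$. Comparison with the Fourier series of the Brownian bridge gives (G), and hence (V) and (G$^*$). For $q_n\le h<q_{n+1}$ we have $\|h\alpha\|\ge\|q_n\alpha\|\asymp1/q_{n+1}$. So (D) and (D$^*$) are the stated conditions on $q_n$.

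(iii) Here $\theta_h\asymp\|h\alpha\|^2\gg h^{-2}$, and $w_h\gg1/\theta_h$ for small $\theta_h$. By Dirichlet's theorem $m_j\asymp2^j$. Lemma \ref{explicit} gives $g(H)\asymp\log H$ and $\sum_{h\le H}w_h/h^2\ll\log H$ for large $H$. The pair $(CH^2,H)$ is admissible for a suitable constant $C$. Apply Lemma \ref{main} with $N=2^i$, $H=\lfloor\sqrt{N/\LL N}\rfloor$, $x=2\LL N$ and $P=s^{(H)}$. By \eqref{saw}, \eqref{trunc} and the Borel--Cantelli lemma, $\limsup\sqrt ND_N/\log N$ is a.s.\ finite. By Lemma \ref{lind} it is positive with positive probability. It is a.s.\ constant by the Hewitt--Savage law.
\end{proof}

\end{document}
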